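\documentclass{amsart}
\usepackage{amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\init}{init}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathcal{A}}
\newcommand{\upset}{\mathclose\uparrow}
\newcommand{\RNBC}{\Delta^{\mathrm{RNBC}}_M}
\newcommand{\ENBC}{\Delta^{\mathrm{ENBC}}_{M,\prec}}
\newcommand{\newword}[1]{\textbf{#1}}

\title[The reciprocal graph by orders of poles]{The Gr\"obner basis of the reciprocal graph, by orders of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fink, Speyer and Woo showed that the graph of the map inverting the linear forms of a hyperplane arrangement degenerates to an extended no broken circuit complex. Their proof depends on the Huh--Katz formula for the class of the graph. We give a short proof that uses only linear algebra and polynomial division: on one explicit curve, a nonzero combination of the expected standard monomials has a unique summand with a pole of highest order. The Huh--Katz formula follows as a consequence.
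\end{abstract}
\maketitle

Let $L\subseteq\Bbbk^{n+1}$ be a linear subspace of dimension $r+1$, over an arbitrary field $\Bbbk$, on which the coordinate functions restrict to nonzero linear forms $\ell_0,\ldots,\ell_n$. These forms define a hyperplane arrangement $\A$ in $L$ and a matroid $M$ of rank $r+1$ on $\{0,\ldots,n\}$. Write $\widetilde L$ for the complement of the hyperplanes. For a point $\lambda$ of $\widetilde L$, put $\lambda^{-1}=(\lambda_0^{-1},\ldots,\lambda_n^{-1})$. The \newword{reciprocal graph} $\Gamma_\A\subseteq\mathbb P^n\times\mathbb P^n$ is the closure of the image of $\lambda\mapsto(\lambda,\lambda^{-1})$, and its projection $R_\A$ to the second factor is the \newword{reciprocal plane}.

Both varieties have squarefree Gr\"obner degenerations. Proudfoot and Speyer~\cite{PS} degenerated $R_\A$ to the no broken circuit complex of $M$. Fink, Speyer and Woo~\cite{FSW} degenerated $\Gamma_\A$ to a larger complex $\ENBC$, and obtained generators for its ideal at the same time. Their result is Theorem~\ref{thm:main} below.

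The difficulty in such a theorem is to show that the evident initial monomials generate the whole initial ideal. In~\cite{FSW} this is done by comparing classes in $\mathbb P^n\times\mathbb P^n$. That comparison needs the broken circuit formula for the characteristic polynomial, a criterion for two monomial ideals of equal multidegree to coincide, and above all the computation of $[\Gamma_\A]$ by Huh and Katz~\cite{HK}, which uses tropical intersection theory. Garrousian, Simis and Toh\u{a}neanu~\cite{GST} found the generators of the ideal independently, by a deletion--contraction analysis of a Rees algebra. Scholten and Vinzant~\cite{SV} treat certain projections of the graph by a deletion--contraction recursion for the degree.

The proof given here needs none of these tools, and no induction on the arrangement. We check directly that the expected standard monomials are linearly independent on $\Gamma_\A$. Given a combination of them, we select its heaviest monomial in the second set of coordinates. That monomial determines a basis of $M$, and we move along a curve in $L$ on which the basis coordinates are constants or powers of a parameter. The no broken circuit condition says that no coordinate vanishes too fast on this curve, so the pole of the selected summand cannot cancel.

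Separating fractions by their poles is an old idea in this subject. Orlik and Terao~\cite{OT} use orders of vanishing along a flat (see also~\cite[Prop.~2.1]{T}), and Szenes~\cite{Sz} showed that iterated residues along flags are dual to the no broken circuit basis (see also~\cite{BV,DP}). Our curve plays the part of such a flag. The two easy steps of the proof, Claims (A) and (B) below, are condensed from~\cite{FSW}. What is new is the use of the curve, in Claim (C), to replace the rest of their argument.

Since the Huh--Katz formula is no longer an input, it can be read off from the theorem. We do this in Section~\ref{sec:hilb}, where we also note that $\ENBC$ is shellable, as was asked in~\cite{FSW}.

\section{The extended complex and its faces}\label{sec:complex}

For $T\subseteq\{0,\ldots,n\}$, let $\langle T\rangle\subseteq L^*$ be the span of the $\ell_i$ with $i\in T$, so that $\rk T=\dim\langle T\rangle$. A \newword{circuit} is a minimal dependent set $\mathcal C$. It carries a relation $\sum_{i\in\mathcal C}a_i\ell_i=0$, unique up to scale, with every $a_i\neq0$. These relations span all linear relations among the $\ell_i$, since the support of any nonzero relation can be shrunk by subtracting a multiple of one of them.

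A \newword{broken circuit} is a set $\mathcal C\setminus\{\min\mathcal C\}$, the minimum being taken in the usual order. No broken circuit contains $0$. The \newword{reduced no broken circuit complex} $\RNBC$ consists of the subsets of $\{1,\ldots,n\}$ that contain no broken circuit. Every $F\in\RNBC$ satisfies
\begin{equation}\label{eq:nbc}
\ell_k\notin\langle\{i\in F\mid i>k\}\rangle\qquad\text{for } 0\le k\le n,
\end{equation}
because otherwise $k$ would be the least element of a circuit whose other elements lie in $F$. Letting $k$ run over $F$ shows that $F$ is independent.

Fix a second total order $\prec$ on $\{0,\ldots,n\}$, and let $j\upset=\{k\mid k\succeq j\}$. For any subset $T$, define
\[
G(T)=\bigl\{\,j \bigm| \ell_j\notin\langle T\cup\{k\mid k\succ j\}\rangle\,\bigr\}.
\]
Thus $j\notin G(T)$ exactly when $\rk(j\upset\cup T)=\rk((j\upset\setminus\{j\})\cup T)$. Clearly
\begin{equation}\label{eq:mono}
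T\subseteq T'\quad\Longrightarrow\quad G(T')\subseteq G(T).
\end{equation}
The set $G(T)$ is obtained by starting from $\langle T\rangle$, reading the forms in decreasing $\prec$-order, and keeping those that enlarge the span. So for $F\in\RNBC$, the disjoint union $F\cup G(F)$ is a basis of $M$. It is the basis called $L(F)$ in~\cite{FSW}.

The \newword{extended no broken circuit complex} $\ENBC$ is the simplicial complex on $\{x_0,\ldots,x_n,y_0,\ldots,y_n\}$ with facets
\[
\overline F=\{y_0\}\cup\{y_i\mid i\in F\}\cup\{x_j\mid j\in G(F)\},\qquad F\in\RNBC.
\]
By~\eqref{eq:mono}, a set $\{x_j\mid j\in A\}\cup\{y_i\mid i\in B\}$ is a face if and only if
\begin{equation}\label{eq:face}
B\setminus\{0\}\in\RNBC\quad\text{and}\quad A\subseteq G(B\setminus\{0\}).
\end{equation}

\section{Initial ideals and standard monomials}

Let $S=\Bbbk[x_0,\ldots,x_n,y_0,\ldots,y_n]$, bigraded by degree in the $x_i$ and in the $y_i$, and abbreviate $y_T=\prod_{i\in T}y_i$. The ideal $I(\Gamma_\A)\subseteq S$ is bihomogeneous. A bihomogeneous polynomial $f$ belongs to it if and only if $f(\lambda,\lambda^{-1})=0$ for every point $\lambda$ of $\widetilde L$ with coordinates in any extension field of~$\Bbbk$. The \newword{Stanley--Reisner ideal} $I(\ENBC)$ is spanned by the monomials whose set of variables is not a face.

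Given a term order, $\init f$ denotes the largest monomial of $f\neq0$, and $\init I$ denotes the ideal generated by these monomials for $0\neq f\in I$. We use one standard fact about division.

\begin{proposition}\label{prop:div}
Let $J\subseteq I$ be ideals of $S$, and let $K\subseteq\init J$ be a monomial ideal. If $I$ contains no nonzero linear combination of monomials outside $K$, then $I=J$ and $\init I=K$.
\end{proposition}

\begin{proof}
Take $0\neq f\in I$. Repeatedly cancel the largest of its monomials lying in $K$, by subtracting an element of $J$ with that initial monomial. The process stops, as a term order is a well-order. The remainder lies in $I$ and has no monomial in $K$, so it is zero. Hence $f\in J$. Also $\init f\in K$, since otherwise it would survive to the remainder. Thus $\init I\subseteq K\subseteq\init J\subseteq\init I$.
\end{proof}

\section{The theorem and its proof}

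\begin{theorem}[Fink--Speyer--Woo]\label{thm:main}
Let $\prec$ be a total order on $\{0,\ldots,n\}$, and give $S$ any term order in which
\begin{enumerate}
\item[(i)] $x_j>x_k$ whenever $j\prec k$;
\item[(ii)] $y_n>\cdots>y_1>y_0$;
\item[(iii)] $x_jy_i>x_0y_0$ for all $j\geq0$ and $i\geq1$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item The ideal $I(\Gamma_\A)$ is generated by
\begin{itemize}
\item $\sum_{i\in\mathcal C}a_ix_i$ and $\sum_{i\in\mathcal C}a_i\,y_{\mathcal C\setminus\{i\}}$, for each circuit $\mathcal C$ with relation $\sum_{i\in\mathcal C}a_i\ell_i=0$;
\item $x_iy_i-x_0y_0$, for $1\leq i\leq n$.
\end{itemize}
\item The ideal $\init I(\Gamma_\A)$ is generated by
\begin{itemize}
\item $y_{\mathcal B}$, for each broken circuit $\mathcal B$;
\item $x_jy_T$, for each $T\subseteq\{1,\ldots,n\}$ and $j\in\{0,\ldots,n\}$ such that $\rk(j\upset\cup T)=\rk((j\upset\setminus\{j\})\cup T)$, that is, $j\notin G(T)$.
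\end{itemize}
\item $\init I(\Gamma_\A)=I(\ENBC)$.
\end{enumerate}
\end{theorem}

In~\cite{FSW}, condition (iii) is replaced by the requirement that, among monomials of equal degree, those divisible by a given power of $y_0$ are smaller than the rest. This implies (iii), so all the term orders considered there are covered.

\begin{proof}
Write $J$ and $K$ for the ideals generated by the lists in (1) and (2). Each generator of $J$ is bihomogeneous and vanishes at every $(\lambda,\lambda^{-1})$, so $J\subseteq I(\Gamma_\A)$. By Proposition~\ref{prop:div}, it is enough to prove three claims.
\begin{enumerate}
\item[(A)] $K=I(\ENBC)$.
\item[(B)] $K\subseteq\init J$.
\item[(C)] No nonzero linear combination of monomials outside $K$ lies in $I(\Gamma_\A)$.
\end{enumerate}

\smallskip
\emph{Proof of} (A). A monomial whose variables are the $x_j$ for $j\in A$ and the $y_i$ for $i\in B$ lies outside $K$ exactly when $B$ contains no broken circuit and $A\subseteq G(T)$ for all $T\subseteq B\setminus\{0\}$. By~\eqref{eq:mono}, this is condition~\eqref{eq:face}.

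\smallskip
\emph{Proof of} (B). By (ii), the initial monomial of $\sum_{i\in\mathcal C}a_i\,y_{\mathcal C\setminus\{i\}}$ is $y_{\mathcal C\setminus\{\min\mathcal C\}}$. If $T\subseteq\{1,\ldots,n\}$ and $j\notin G(T)$, write $\ell_j=\sum_{k\succ j}c_k\ell_k+\sum_{i\in T}d_i\ell_i$. The corresponding linear form in the $x$ variables lies in $J$. Multiplying it by $y_T$ and replacing $x_iy_i$ by $x_0y_0$ in the second sum gives
\[
x_jy_T-\sum_{k\succ j}c_k\,x_ky_T-\sum_{i\in T}d_i\,x_0y_0\,y_{T\setminus\{i\}}\in J.
\]
By (i) and (iii), the initial monomial of this polynomial is $x_jy_T$.

\smallskip
\emph{Proof of} (C). Let $f\neq0$ be a combination of monomials outside $K$. We may assume $f$ is bihomogeneous, and must find $\lambda$ with $f(\lambda,\lambda^{-1})\neq0$. Write
\[
f=\sum_b p_b(x)\,y^b
\]
with every $p_b\neq0$. Choose integers $0=w_0<w_1<\cdots<w_n$ such that the weights $w\cdot b$ of these exponent vectors are distinct. (If $f$ has $y$-degree $d$, take $w_i=(d+2)^i-1$; then $w\cdot b+d$ has digits $b_i$ in base $d+2$.) Let $e$ be the exponent vector of greatest weight, and put $F=\{i\geq1\mid e_i>0\}$. By (A) and~\eqref{eq:face}, $F\in\RNBC$, and $p_e$ involves only the $x_j$ with $j\in G(F)$.

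Take indeterminates $s$ and $u_j$ for $j\in G(F)$. As $F\cup G(F)$ is a basis, there is a unique point $\lambda$ of $L$ over the field $\Bbbk(u,s)$ with
\[
\lambda_i=s^{w_i}\quad(i\in F),\qquad\qquad\lambda_j=u_j\quad(j\in G(F)).
\]
Each coordinate $\lambda_k$ is a $\Bbbk$-linear combination of these distinct monomials, with the coefficients that express $\ell_k$ in the basis. By~\eqref{eq:nbc}, this combination involves either some $u_j$ or some $s^{w_i}$ with $i\leq k$. So $\lambda_k\neq0$, and its order of vanishing at $s=0$ satisfies
\begin{equation}\label{eq:ord}
0\leq\ord\lambda_k\leq w_k\qquad\text{for all }k.
\end{equation}
Moreover $\ord\lambda_k=w_k$ whenever $e_k>0$: for $k\in F$ by construction, and for $k=0$ because $w_0=0$.

Every $p_b(\lambda)$ is a polynomial in $s$, while $p_e(\lambda)=p_e(u)$ is nonzero and free of $s$. Therefore, for every $b\neq e$,
\[
\ord\bigl(p_e(\lambda)\lambda^{-e}\bigr)=-w\cdot e<-w\cdot b\leq\ord\bigl(p_b(\lambda)\lambda^{-b}\bigr).
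\]
One summand of $f(\lambda,\lambda^{-1})$ has strictly smaller order than all the others, so $f(\lambda,\lambda^{-1})\neq0$.
\end{proof}

\section{Hilbert series and shellability}\label{sec:hilb}

Nothing in this section is needed for Theorem~\ref{thm:main}. Let $\overline w_i$ be the number of $i$-element faces of $\RNBC$. By the broken circuit theorem (see~\cite[\S7.4]{Bj}), the characteristic polynomial of $M$ is $\chi_M(q)=(q-1)\sum_{i=0}^r(-1)^i\,\overline w_i\,q^{r-i}$. The first formula below is from~\cite{FSW}, and the second is the formula of Huh and Katz~\cite{HK}.

\begin{proposition}
The bigraded Hilbert series of $S/I(\Gamma_\A)$ and the class of $\Gamma_\A$ in the Chow ring of $\mathbb P^n\times\mathbb P^n$ are
\[
H(\Gamma_\A;q,t)=\sum_{i=0}^r\frac{\overline w_i\,t^i}{(1-q)^{r+1-i}(1-t)^{i+1}},
\qquad
[\Gamma_\A]=\sum_{i=0}^r\overline w_i\,[\mathbb P^{r-i}\times\mathbb P^i].
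\]
\end{proposition}

\begin{proof}
The monomials outside $\init I(\Gamma_\A)$ form a basis of $S/I(\Gamma_\A)$. By Theorem~\ref{thm:main} and~\eqref{eq:face}, each is uniquely the product of $y_F$, for some $F\in\RNBC$, with an arbitrary monomial in the variables of $\overline F$. Since $\overline F$ has $r+1-|F|$ vertices of type $x$ and $|F|+1$ of type $y$, this gives the Hilbert series. It also shows that the initial scheme is the reduced union of one coordinate subspace $\mathbb P^{r-|F|}\times\mathbb P^{|F|}$ for each $F$. The class is unchanged by Gr\"obner degeneration~\cite[\S8.5]{MS}.
\end{proof}

Setting $q=0$ gives the Hilbert series of $R_\A$, due in characteristic zero to Terao~\cite{T}.

The partition of the faces by their $y$-vertices, which is used in~\cite[\S4]{FSW} to find the Hilbert series, also gives a shelling. Recall that an ordering of the facets of a pure complex is a \newword{shelling} if each facet has a unique minimal face contained in no earlier facet.

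\begin{proposition}
Any ordering of the facets $\overline F$ by weakly increasing $|F|$ is a shelling of $\ENBC$.
\end{proposition}

\begin{proof}
Every facet has $r+2$ vertices. Let $\sigma\subseteq\overline F$, and put $F'=\{i\geq1\mid y_i\in\sigma\}$. If $F'\neq F$, then $\sigma$ lies in the earlier facet $\overline{F'}$, by~\eqref{eq:mono}. If $F'=F$, then any other facet containing $\sigma$ is indexed by a proper superset of $F$, and so comes later. The unique minimal new face of $\overline F$ is therefore $\{y_i\mid i\in F\}$.
\end{proof}

The Stanley--Reisner ring of a shellable complex is Cohen--Macaulay~\cite[Thm.~5.1.13]{BH}, and for a homogeneous ideal $I$, the ring $S/I$ is Cohen--Macaulay whenever $S/\init I$ is~\cite[Cor.~3.3.5]{HH}. This recovers the theorem of~\cite{GST} that $S/I(\Gamma_\A)$ is Cohen--Macaulay.

\section{Example: a curve for the complete graph $K_4$}

We illustrate Claim (C) on the arrangement used as an example in~\cite{FSW}. Let
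\[
(\ell_0,\ldots,\ell_5)=(z_1-z_2,\ z_1-z_3,\ z_1-z_4,\ z_2-z_3,\ z_2-z_4,\ z_3-z_4),
\]
and let $\prec$ be the usual order. The minimal broken circuits are $\{1,3\}$, $\{2,4\}$, $\{2,5\}$ and $\{4,5\}$. We have $G(\{3,5\})=G(\{3,4\})=\{2\}$ and $G(\{1,5\})=\{4\}$, so for any $\alpha,\beta\in\Bbbk$,
\[
f=x_2y_3y_5+\alpha\,x_2y_3y_4+\beta\,x_4y_1y_5
\]
is a combination of monomials outside $K$. The weights $w_i=i$ already separate its three $y$-monomials, and they select $F=\{3,5\}$. The curve is
\[
\lambda=(u-s^3-s^5,\ \ u-s^5,\ \ u,\ \ s^3,\ \ s^3+s^5,\ \ s^5),
\]
whose coordinates have orders $(0,0,0,3,3,5)$, in agreement with~\eqref{eq:ord}. Then
\[
f(\lambda,\lambda^{-1})=\frac{u}{s^8}+\frac{\alpha\,u}{s^6(1+s^2)}+\frac{\beta\,(1+s^2)}{s^2(u-s^5)}
\]
has a pole of order $8$, so $f\notin I(\Gamma_\A)$.

For the broken circuit $\{4,5\}$ the bound~\eqref{eq:ord} fails. Setting $\lambda_4=s^4$ and $\lambda_5=s^5$ forces $\lambda_3=s^4-s^5$, of order $4>w_3$. Now $y_4y_5$ and $y_3y_5$ have poles of equal order, and these cancel in the element $y_4y_5-y_3y_5+y_3y_4$ of $I(\Gamma_\A)$.

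\begin{thebibliography}{99}

\bibitem{Bj} A. Bj\"orner, \emph{The homology and shellability of matroids and geometric lattices}, in Matroid Applications (N. White, ed.), Cambridge Univ. Press, 1992, 226--283.

\bibitem{BV} M. Brion and M. Vergne, \emph{Arrangement of hyperplanes I: Rational functions and Jeffrey--Kirwan residue}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{32} (1999), 715--741.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised ed., Cambridge Univ. Press, 1998.

\bibitem{DP} C. De Concini and C. Procesi, \emph{Topics in Hyperplane Arrangements, Polytopes and Box-Splines}, Universitext, Springer, 2011.

\bibitem{FSW} A. Fink, D. E Speyer and A. Woo, \emph{A Gr\"obner basis for the graph of the reciprocal plane}, J. Commut. Algebra \textbf{12} (2020), 77--86; arXiv:1703.05967.

\bibitem{GST} M. Garrousian, A. Simis and \c{S}. O. Toh\u{a}neanu, \emph{A blowup algebra for hyperplane arrangements}, Algebra Number Theory \textbf{12} (2018), 1401--1429; arXiv:1701.03470.

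\bibitem{HH} J. Herzog and T. Hibi, \emph{Monomial Ideals}, Grad. Texts in Math. 260, Springer, 2011.

\bibitem{HK} J. Huh and E. Katz, \emph{Log-concavity of characteristic polynomials and the Bergman fan of matroids}, Math. Ann. \textbf{354} (2012), 1103--1116.

\bibitem{MS} E. Miller and B. Sturmfels, \emph{Combinatorial Commutative Algebra}, Grad. Texts in Math. 227, Springer, 2005.

\bibitem{OT} P. Orlik and H. Terao, \emph{Commutative algebras for arrangements}, Nagoya Math. J. \textbf{134} (1994), 65--73.

\bibitem{PS} N. Proudfoot and D. Speyer, \emph{A broken circuit ring}, Beitr\"age Algebra Geom. \textbf{47} (2006), 161--166.

\bibitem{SV} G. Scholten and C. Vinzant, \emph{Semi-inverted linear spaces and an analogue of the broken circuit complex}, Algebr. Comb. \textbf{2} (2019), 645--661.

\bibitem{Sz} A. Szenes, \emph{Iterated residues and multiple Bernoulli polynomials}, Internat. Math. Res. Notices (1998), no.~18, 937--956.

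\bibitem{T} H. Terao, \emph{Algebras generated by reciprocals of linear forms}, J. Algebra \textbf{250} (2002), 549--558; arXiv:math/0105095.

\end{thebibliography}

\end{document}
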